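\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ATSP}{\textsf{ATSP}}
\newcommand{\SMC}{\textsf{SMC}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\tr}{\operatorname{tr}}

\title{On Steiner Multicycles In Asymmetric Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{Steiner Multicycle} problem, which generalizes the Traveling Salesman problem, in asymmetric metrics. An instance consists of an asymmetric metric on $n$ vertices and a collection of terminal sets. We must find vertex-disjoint tours of minimum total length such that each terminal set lies on a single tour. The best approximation ratio previously known was $O(\log n)$. We give a deterministic polynomial-time constant-factor approximation. It is an \LP{} rounding scheme that uses any \LP-based algorithm for the Asymmetric Traveling Salesman problem as a black box. The same scheme gives a constant-factor approximation for the asymmetric multi-depot problem with any number of depots.
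\end{abstract}

\section{Introduction}

In the Asymmetric Traveling Salesman problem (\ATSP), we are given a set $V$ of $n$ vertices and distances $d(u,v)\ge 0$ that obey the triangle inequality but need not be symmetric. We seek a shortest tour through all of $V$. Frieze, Galbiati and Maffioli \cite{FGM} obtained a $\log_2 n$ approximation by computing cycle covers repeatedly. Svensson, Tarnawski and V\'egh \cite{STV}, building on \cite{Svensson}, obtained the first constant. Traub and Vygen \cite{TV} reduced it to $22+\varepsilon$, and Vygen \cite{Vygen} to less than $15$; see also \cite{HY}. The guarantees in \cite{STV,TV,Vygen} hold relative to the Held--Karp \LP.

In the Steiner Multicycle (\SMC) problem, the input also contains pairwise disjoint \emph{terminal sets}. A solution is a collection of vertex-disjoint tours in which each terminal set lies on one tour, and the objective is the total length. A tour may serve many terminal sets. Thus \SMC{} is related to the Traveling Salesman problem as Steiner Forest is to Steiner Tree.

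Pereira et al.\ \cite{Pereira} introduced \SMC{} to model companies that share trucks, and gave a $4$-approximation for symmetric metrics. There is an approximation scheme in the Euclidean plane \cite{LMMX}. Fernandes, Lintzmayer and Moura \cite{FLM} improved the symmetric ratio to $3$, and gave an $O(\log n)$ approximation for asymmetric metrics. To our knowledge the latter bound has not been improved, and it was open whether the constant factor for \ATSP{} extends to \SMC.

A related question concerns the \emph{multi-depot} problem, where every customer must lie on a tour that starts and ends at the same depot. A ratio of $1+1/\sqrt2$ is known for symmetric metrics \cite{ZLX}. For asymmetric metrics, Friggstad \cite{Friggstad} gave a logarithmic ratio. With $k$ depots, the recent algorithm of Christalla and Traub \cite{CT} for the more general multi-path problem gives ratio $O(k)$ in time $n^{O(k)}$.

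\begin{table}[hbt]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Symmetric & Asymmetric, earlier & Asymmetric, here\\
\hline
Steiner Multicycle & $3$ \cite{FLM} & $O(\log n)$ \cite{FLM} & $O(1)$\\
Multi-depot & $1+1/\sqrt2$ \cite{ZLX} & $O(\log n)$ \cite{Friggstad} & $O(1)$\\
\hline
\end{tabular}
\caption{Polynomial-time ratios when the number of terminal sets or depots is part of the input.}
\end{table}

In a symmetric metric, one gets a constant factor by doubling a Steiner forest \cite{GW}. Such algorithms contract a component once it has been bought. In an asymmetric metric this is not free: a later tour may enter the component at one vertex and leave at another, and it must pay again to cross. The main difficulty is to avoid paying for the same edges at many nested levels.

\paragraph*{Our Results and Techniques}
Suppose that \ATSP{} can be approximated within $\beta$ times the Held--Karp value. We obtain deterministic polynomial-time $O(\beta^2)$ approximations, and hence constant ones, for the following problems in asymmetric metrics.
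\begin{enumerate}
\item Steiner Multicycle (Theorem~\ref{thm:main}).
\item The multi-depot problem, even if the depots have opening costs and each customer requires a depot of at least a given grade (Theorem~\ref{thm:depot}).
\end{enumerate}
The constants are large, and we have not tried to optimize them.

Our starting point is the rounding scheme of Inamdar and Varadarajan \cite{IV} for Partial Set Cover. They split the elements by a threshold on the \LP{} solution. The \emph{deep} elements are handed to a black box for the full covering problem. The \emph{shallow} elements have so much slack that they can be rounded directly. We use this split twice, with \ATSP{} as the full problem.

The first use turns an \LP{} solution into a fractional cover of $V$ by tours. Deep vertices are connected to shallow ones by the black box, and shallow vertices are collected by oversampling. The second use rounds this fractional cover. We build a hierarchy of clusters whose diameters have a small sum, and modify the tours so that each passage through a cluster is about as short as the diameter of that cluster. A deep cluster carries enough traffic for the black box to connect it to its ancestors. A shallow cluster carries so little that we can give it a private copy of this traffic and solve it separately.

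Several ingredients have precedents. Charging each component for its longest demand appears in work on Steiner Forest \cite{KLSZ,Gross}, as does an \LP{} with separate variables for each root \cite{BGT}. Nagarajan and Ravi \cite{NR} round a rooted \LP{} like ours by splitting off and bucketing, at a logarithmic loss. Lemma~\ref{lem:groups} is a primal-dual argument in the style of \cite{JV,CP}. Our hierarchy is inspired by the light components of \cite{Svensson} and the backbones of \cite{STV,TV}.

Section~\ref{sec:prelim} gives the \LP{} and the results that we cite. Section~\ref{sec:preproc} reduces \SMC{} to a covering problem. Section~\ref{sec:frac} constructs the fractional cover, and Section~\ref{sec:round} rounds it. Depots are treated in Section~\ref{sec:gen}.

\section{Preliminaries}\label{sec:prelim}

All input numbers are rational, and $d(v,v)=0$. Let $\rho(u,v)=d(u,v)+d(v,u)$ be the \emph{round-trip distance}. It is symmetric and obeys the triangle inequality. A \emph{tour} $Q$ is a cyclic sequence of vertices, and $d(Q)$ is its length. A single vertex is a tour of length $0$. Deleting entries (\emph{shortcutting}) does not increase the length, so repeated vertices can always be removed. Two tours with a common vertex can be merged at no extra length. Any $u,v\in Q$ satisfy $\rho(u,v)\le d(Q)$.

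A \emph{weighted family} gives each of its tours a weight $\mu_Q\ge0$. Its length is $\sum_Q\mu_Q d(Q)$, and it \emph{covers} $v$ to the extent $\sum_{Q\ni v}\mu_Q$. A directed multigraph is \emph{Eulerian} if every vertex has equal indegree and outdegree; it need not be connected. We write $\lambda_H(u,v)$ for the maximum number of edge-disjoint $u$--$v$ paths in $H$.

\medskip\noindent\textbf{\LP{} Formulation.}
We work with the following \emph{Padded Cover} problem. Each vertex $v$ has a requirement $r_v\ge 0$. The \emph{size} of a tour is
\[ s(Q)=d(Q)+\max_{v\in Q}r_v . \]
The goal is to cover $V$ by tours of minimum total size. Let $V_a=\{v: r_v\le r_a\}$. For each $a\in V$, the \LP{} has a circulation $x^a$ on $V_a$, and variables $z^a_v$ for $v\in V_a$.
\begin{alignat*}{2}
\text{minimize}\quad & \sum_{a\in V}\big(d(x^a)+r_a z^a_a\big)\\
\text{subject to}\quad & x^a(\delta^+(v))=x^a(\delta^-(v)), &\qquad& v\in V_a\\
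& x^a(\delta^+(S))\ge z^a_v, && v\in S\subseteq V_a\setminus\{a\}\\
& z^a_v\le z^a_a, && v\in V_a\\
& \textstyle\sum_{a:\,v\in V_a} z^a_v\ge 1, && v\in V\\
& 0\le x,z\le 1 .
\end{alignat*}
Here $d(x)=\sum_e d(e)x_e$. To see that this is a relaxation, make the tours of a solution disjoint and index each by a vertex $a$ of largest requirement on it. The \LP{} is solvable in polynomial time using minimum cuts for separation.

\medskip\noindent\textbf{Known Results.}
A \emph{Held--Karp solution} of a digraph is a circulation $x\ge0$ with $x(\delta^+(S))\ge1$ for every nonempty proper vertex set $S$.

\begin{fact}[\cite{STV,TV,Vygen}]\label{fact:atsp}
There is a constant $\beta\ge1$ with the following property. Given a digraph with nonnegative costs and a Held--Karp solution $x$, one can find in polynomial time a connected spanning Eulerian multiset of edges of cost at most $\beta$ times that of $x$. One may take $\beta=15$.
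\end{fact}

The next statement is the decomposition theorem of Carr and Vempala, applied to Fact~\ref{fact:atsp}.

\begin{fact}[\cite{CV}]\label{fact:cv}
Given a Held--Karp solution $x$, one can find in polynomial time a convex combination of connected spanning Eulerian multisets of edges that is at most $\beta x$ on every edge.
\end{fact}

To \emph{split off} a vertex $v$ is to pair its entering edges with its leaving edges, and to replace each pair $(u,v),(v,u')$ by $(u,u')$.

\begin{fact}[\cite{Frank,Jackson}]\label{fact:split}
In an Eulerian directed multigraph without loops, any vertex can be split off so that $\lambda(u,u')$ is preserved for all other vertices $u,u'$. This takes time polynomial in the number of edges.
\end{fact}

We will use the following consequence. Let $U\subseteq V$, and let $x$ be a rational circulation with $x(\delta^+(S))\ge1$ for every $S$ that separates two vertices of $U$. Scaling $x$ to integers and splitting off $V\setminus U$ shows that the Held--Karp value of $(U,d)$ is at most $d(x)$. So Fact~\ref{fact:atsp}, applied to an optimal Held--Karp solution of $(U,d)$, gives a tour through $U$ of length at most $\beta d(x)$.

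\section{Preprocessing}\label{sec:preproc}

Consider an instance of \SMC{} with optimal value $\OPT$. By shortcutting, we may assume that the terminal sets partition $V$. Let $r_v$ be the maximum of $\rho(u,v)$ over all $u$ in the terminal set of $v$.

\begin{lemma}\label{lem:reduce}
For these requirements,
\begin{enumerate}
\item there is a padded cover of total size at most $2\,\OPT$, and
\item any padded cover can be converted in polynomial time into a solution of \SMC{} whose length is at most the total size of the cover.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ lies on a tour $Q$ of an optimal solution, then so does its terminal set. Hence $r_v\le d(Q)$, which proves the first part.

For the second part, make the tours disjoint by shortcutting. Suppose that $u\in Q$ and $v\in Q'\neq Q$ belong to the same terminal set. Merge $Q$ and $Q'$ using the tour $(u,v)$. The length grows by at most $\rho(u,v)\le\min\{r_u,r_v\}$. On the other hand, the smaller of the two maximum requirements of $Q$ and $Q'$ disappears from the total size, and it is at least $\min\{r_u,r_v\}$. So the total size does not grow. After fewer than $n$ merges we have a solution of \SMC.
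\end{proof}

The main result follows from this lemma and the theorems of the next two sections.

\begin{theorem}\label{thm:main}
Padded Cover and Steiner Multicycle have deterministic polynomial-time $O(\beta^2)$ approximations in asymmetric metrics.
\end{theorem}
\begin{proof}
Solve the \LP, and apply Theorem~\ref{thm:frac} and then Theorem~\ref{thm:round}. This gives a padded cover of size $O(\beta^2)$ times the \LP{} value. For \SMC, use Lemma~\ref{lem:reduce}.
\end{proof}

\section{A Fractional Cover by Tours}\label{sec:frac}

\begin{theorem}\label{thm:frac}
Given an \LP{} solution of value $L^*$, we can find in polynomial time a weighted family of tours that covers every vertex to an extent of at least $2$, and has $\sum_Q\mu_Q s(Q)=O(\beta)\cdot L^*$.
\end{theorem}

We treat each root separately, using the following lemma.

\begin{lemma}\label{lem:rooted}
Let $H$ be an Eulerian multigraph on $V$, and let $a\in V$. Let $k_v\ge0$, for $v\in V$, be integers with $k_a\ge1$ and $k_v\le\min\{k_a,\lambda_H(a,v)\}$ for $v\ne a$. We can find in polynomial time a weighted family of tours through $a$, of total weight at most $k_a$ and length $O(\beta)\cdot d(H)$, that covers each $v$ to an extent of at least $3k_v/8$.
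\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $N=2n^4$. Decompose $x^a$ into at most $n^2$ simple cycles. Form $H_a$ by taking $\lfloor N\theta\rfloor$ copies of each cycle of weight $\theta$. Then $H_a$ has at most $Nn^2$ edges, and $d(H_a)\le Nd(x^a)$. At least $Nx^a(\delta^+(S))-n^3$ of its edges leave any set $S$.

We may therefore apply Lemma~\ref{lem:rooted} on $V_a$ with $k^a_v=\max\{0,\lceil Nz^a_v\rceil-n^3\}$, skipping $a$ if $k^a_a=0$. The resulting tours have total weight at most $k^a_a\le Nz^a_a$, and their vertices have requirement at most $r_a$. So their weighted size is at most $N\big(O(\beta)d(x^a)+r_az^a_a\big)$. Since $\sum_a k^a_v\ge N-n^4=N/2$, the families together cover each vertex to an extent of at least $3N/16$. Multiply all weights by $32/(3N)$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:rooted}.

\subsection{Removing Repeated Visits}

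A walk that visits a vertex many times covers it only once. We first show how to spread such visits over many tours. Fix a linear order on the vertices. A sequence $\sigma=(v_1,\dots,v_m)$ is \emph{separated} if between any two equal entries there is a smaller entry. We write $d(\sigma)$ for its length as a tour.

\begin{lemma}\label{lem:sequence}
Given a separated sequence $\sigma$, we can find in polynomial time a multiset of tours of total length at most $28\,d(\sigma)$ such that:
\begin{enumerate}
\item If $v$ occurs $c$ times in $\sigma$ and is not its least entry, then at least $c/2$ of the tours contain both $v$ and a smaller vertex.
\item Let $A$ be an initial segment of the order that meets $\sigma$. If there is an entry from $A$ between any two equal entries of $\sigma$, then every tour meets $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We repeatedly delete entries from the sequence. Each current entry $v_i$ has an \emph{anchor} $b_i$, which is initially $v_i$. Let $t_i=\rho(b_i,v_i)$, and let $B$ be the length of the tour $(b_1,b_2,\dots)$. We use the potential $\Phi=2B+\sum_i t_i$, which is initially $2d(\sigma)$.

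An \emph{arc} is an interval $[i,j]$ whose ends are consecutive occurrences of one vertex. As long as the sequence is separated, the least entry of an arc is at a unique position $h$, and $i<h<j$. We call $h$ the \emph{head} of the arc. Put
\[ \ell=\sum_{i\le l<j}d(b_l,b_{l+1}),\qquad t=\sum_{l\in[i,j]\setminus\{h\}}t_l . \]
The tour $(v_i,\dots,v_{j-1})$ of the arc has length at most $\ell+t+t_h$. The arc is \emph{heavy} if $\ell+t\ge t_h$. Otherwise its tour has length at most $2t_h$.

\emph{One step.} While there is a heavy arc, take an inclusion-minimal one, $J=[i,j]$, with parameters $h,\ell,t$. Output its tour. In addition, for each position $l$ that is the head of some arc properly contained in $J$, output the tour of the one such arc with the leftmost left end. These arcs are not heavy. So the total length output in this step is at most
\[ (\ell+t+t_h)+2(t+t_h)\le 4\ell+6t . \]
Then delete all entries of $J$ except $v_h$.

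Suppose that $v\ne v_h$ occurs $c\ge1$ times in $J$. If $v=v_i$, then $c=2$, and the tour of $J$ contains $v$ and $v_h$. Otherwise $v$ has $c-1$ arcs inside $J$, and they have distinct heads. The tour output for such a head $l$ contains $v_l<v$, and it contains the left end of the arc of $v$. Together with the tour of $J$, this gives $c$ tours. In both cases we obtain at least half a tour for each deleted occurrence.

\emph{The potential.} If we keep the anchor $b_h$, then $B$ does not grow, so $\Phi$ drops by at least $t$. Alternatively, we can move this anchor to $u=v_i=v_j$. Let $e=d(b_i,u)+d(u,b_j)$ and $e'=d(u,b_i)+d(b_j,u)$, so that $e+e'\le t$. Then $B$ changes by at most $e-\ell$, and $t_h$ grows by at most $\ell+e'$. Hence $\Phi$ changes by at most
\[ 2(e-\ell)+(\ell+e')-t\le t-\ell . \]
We take the better option, and $\Phi$ drops by at least $\max\{t,\ell-t\}$. As $4\ell+6t=4(\ell-t)+10t$, the length output is at most $14$ times the drop.

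\emph{The invariants.} Consider two equal entries that survive, and a smaller entry that was between them. If one of the two is the entry at $h$, then the smaller entry is outside $J$ and survives. Otherwise, if the smaller entry is in $J$, then all of $J$ lies between the two, and $v_h$ takes over its role. So the sequence stays separated. Under the hypothesis of part 2 we have $v_h\in A$, and the same argument shows that this hypothesis is preserved.

\emph{The end.} When no arc is heavy, output the whole remaining sequence as a tour. For each head, also output the tour of its arc with the leftmost left end. The length is at most $B+3\sum_it_i\le3\Phi$. As before, a vertex with $c$ remaining occurrences obtains $c$ tours, unless it is the least entry. The total length over all steps is at most $14\cdot 2d(\sigma)$.

Every tour that we output comes from an arc or contains the least entry of $\sigma$. This gives part 2.
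\end{proof}

\begin{lemma}\label{lem:ordered}
Let $H$ be Eulerian, and order its vertices with $a$ first. We can find in polynomial time a multiset of tours of total length at most $28\,d(H)$, such that for each $v\ne a$, at least $\lambda_H(a,v)/2$ tours contain both $v$ and a smaller vertex.
\end{lemma}
\begin{proof}
Split off the vertices other than $a$ from largest to smallest, using Fact~\ref{fact:split}. Each edge carries a label, which is initially the empty sequence. When edges $(u,v)$ and $(v,u')$ with labels $\sigma$ and $\sigma'$ are paired, the new edge gets the label $(\sigma,v,\sigma')$. Since $v$ is smaller than all entries of $\sigma$ and $\sigma'$, labels stay separated. Whenever a loop at $u$ with label $\sigma$ arises, remove it and record the separated sequence $(u,\sigma)$.

In the end no edges remain, and the recorded sequences have total length $d(H)$. When $v$ is split off, it has at least $\lambda_H(a,v)$ entering edges. Each gives an occurrence of $v$ in a recorded sequence with a smaller first entry. Apply Lemma~\ref{lem:sequence} to every recorded sequence.
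\end{proof}

\subsection{Deep Vertices}

\begin{lemma}\label{lem:deep}
Let $H$ be Eulerian on the disjoint union of $A$ and $D$. Suppose that at least $\kappa\ge1/4$ edges leave every nonempty $S\subseteq D$. We can find in polynomial time a weighted family of tours, each meeting $A$, that has length at most $112\beta\,d(H)$ and covers each vertex of $D$ to an extent of at least $\kappa$.
\end{lemma}
\begin{proof}
Assume $D\neq\emptyset$. Contract $A$ to one vertex and ignore loops. The value $1/\kappa$ on every edge is a Held--Karp solution. Let $\sum_{j=1}^g\theta_jF_j$ be the convex combination given by Fact~\ref{fact:cv}. Put $L=\lceil 2g\beta/\kappa\rceil$ and $M=L\kappa/\beta\ge2g$. Take $\lfloor M\theta_j\rfloor$ copies of $F_j$. There are at least $M/2$ copies in total, and together they use each edge at most $L$ times.

An Euler tour of a copy breaks into walks of $H$ that start and end in $A$ and have their interior in $D$. In each copy, mark one visit to each vertex of $D$. A walk need not end where it started, so we still have to form tours.

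Take $L$ copies of every edge of $H$, and replace each of our walks by a single edge. The result is Eulerian. Traverse each component that contains one of these edges along an Euler tour. For each walk met, record its first vertex and then its marked visits. The recorded sequences have total length at most $L\,d(H)$.

Treat every recorded occurrence of a vertex of $A$ as a distinct co-located vertex, and order these before $D$. Two marked visits to the same vertex belong to different walks, so an entry from $A$ lies between them. By Lemma~\ref{lem:sequence}, we obtain tours of total length at most $28L\,d(H)$, all meeting $A$, with each vertex of $D$ on at least $M/4$ of them. Give each tour the weight $4\beta/L$.
\end{proof}

\subsection{Shallow Vertices}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Let the \emph{level} $p_v$ be the largest power of two that is at most $k_v$, or $0$ if $k_v=0$. Order the vertices by nonincreasing level, with $a$ first. Let $\mathcal Q$ be the multiset given by Lemma~\ref{lem:ordered}. From now on we ignore the vertices of level $0$. The \emph{base} of a tour in $\mathcal Q$ is its least vertex in this order.

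Each $v\ne a$ lies on at least $p_v/2$ tours of $\mathcal Q$ of which it is not the base. Call $v$ \emph{shallow} if at least $p_v/4$ of them have a base of higher level, and \emph{deep} otherwise. We also count $a$ as shallow.

Fix a level $p$, with shallow vertices $A_p$ and deep vertices $D_p$. Let $H_p$ be the union of the tours of $\mathcal Q$ whose base has level $p$, each shortcut to the vertices of level $p$. The least vertex of a nonempty set $S\subseteq D_p$ lies on at least $p/4$ of these tours whose base is outside $S$. So Lemma~\ref{lem:deep} applies with $\kappa=p/4$. For each tour that it returns, choose a vertex of $A_p$ on it as the base.

Let $\mathcal Q'$ consist of these weighted tours for all levels, together with the tours of $\mathcal Q$ at weight $1$. Since $\sum_pd(H_p)\le28\,d(H)$, the length of $\mathcal Q'$ is $O(\beta)\cdot d(H)$.

Set $q_v=p_v$ for shallow $v$, and $q_v=3p_v/4$ for deep $v$. Say that a tour with base $b$ \emph{serves} $v$ if it contains $v$ and $q_v\le 3q_b/4$. Each $v\neq a$ is served by tours of $\mathcal Q'$ of total weight at least $p_v/4\ge q_v/4$.

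We maintain a weighted family $\mathcal T$ of tours through $a$, of total weight $p_a$. Initially it contains only the tour $(a)$. We process the tours of $\mathcal Q'$ in nonincreasing order of the $q$-value of the base. Let $h_v$ be the extent to which $\mathcal T$ covers $v$, and let $m_v$ be the weight of the processed tours that serve $v$. The invariant is
\begin{equation}\label{eq:inv}
h_v\ge\min\{q_v,4m_v\}\qquad\text{for all } v\ne a .
\end{equation}

Let $Q$ be the next tour, with base $b$ and weight $\mu$. All tours that serve $b$ have been processed, so $h_b\ge q_b$; this also holds if $b=a$. Let $\varphi=\min\{1,16\mu/h_b\}$. For each tour of $\mathcal T$ that contains $b$, move a $\varphi$ fraction of its weight to its merger with $Q$. The length of $\mathcal T$ grows by at most $16\mu\,d(Q)$.

Suppose that $Q$ serves $v$ and $h_v<q_v$. If $\varphi=1$, then $h_v$ rises to at least $h_b\ge q_v$. Otherwise, note that the tours containing $b$ but not $v$ have weight at least $h_b-h_v\ge h_b/4$. So $h_v$ grows by at least $4\mu$. In both cases \eqref{eq:inv} is preserved.

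After each step we reweight the tours of $\mathcal T$. We use a basic optimal solution of the linear program that minimizes the length subject to \eqref{eq:inv} and total weight $p_a$. This leaves at most $n$ tours. Their weights have polynomial bit length, because the constraint matrix is $0/1$ and the right-hand sides do not depend on $\mathcal T$.

At the end, $h_v\ge q_v\ge3k_v/8$ for all $v$, and the length of $\mathcal T$ is at most $16$ times that of $\mathcal Q'$.
\end{proof}

\section{Rounding Algorithm}\label{sec:round}

Throughout this section, we are given a weighted family that covers every vertex to an extent of at least $2$. Its tours have no repeated vertices. Let $Z=\sum_Q\mu_Qs(Q)$.

\begin{theorem}\label{thm:round}
We can find in polynomial time a padded cover of total size at most $467\beta Z$.
\end{theorem}

The steps are listed in Algorithm~\ref{alg:round}, and the terms are defined below.

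\begin{algorithm}[hbt]
\caption{RoundCover}\label{alg:round}
\begin{algorithmic}[1]
\State Partition $V$ into groups (Lemma~\ref{lem:groups}).
\State Replace the tours by straight, connected tours (Lemma~\ref{lem:straight}).
\State Build the hierarchy of clusters, and classify each cluster as deep or shallow.
\For{each shallow cluster $C$}
\State Use Fact~\ref{fact:atsp} to find a tour through the vertex set $V(C)$ of its region.
\EndFor
\State \Return these tours.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The sets $V(C)$ partition $V$, and each is a union of groups. By Lemma~\ref{lem:conn} and the consequence of Fact~\ref{fact:split}, the tour through $V(C)$ has length at most $2\beta\,d(x_C)$. By Lemma~\ref{lem:cost}, these lengths sum to at most $464\beta Z$. The largest requirement on a tour is at most the weight of one of its groups. By Lemma~\ref{lem:groups}, these requirements sum to at most $3Z$.
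\end{proof}

\subsection{Groups and Straight Tours}

\begin{lemma}\label{lem:groups}
We can partition $V$ in polynomial time into groups $G$ with weights $w(G)$ as follows. Here $w_v$ denotes the weight of the group of $v$.
\begin{enumerate}
\item For $u,v\in G$, we have $\rho(u,v)\le w(G)$ and $r_v\le w(G)$.
\item $\sum_Gw(G)\le3Z$.
\item The tours $Q\ni v$ with $w_v\le3s(Q)$ cover $v$ to an extent of at least $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_v$ be the least number such that the tours $Q\ni v$ with $s(Q)\le m_v$ cover $v$ to an extent of at least $1$. Call these tours \emph{cheap} for $v$. The tours $Q\ni v$ with $s(Q)\ge m_v$ also cover $v$ to an extent of at least $1$.

Start with $\alpha=0$. A tour $Q$ is \emph{tight} if the sum of $\alpha_u$, over all $u$ for which $Q$ is cheap, equals $s(Q)$. Process the vertices by nondecreasing $m_v$. Raise $\alpha_v$, possibly by zero, until some tour $Q_v$ that is cheap for $v$ is tight. Then
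\[ \sum_v\alpha_v\le\sum_v\alpha_v\sum_{Q\text{ cheap for }v}\mu_Q\le Z . \]
Call $u$ a \emph{payer} of $Q$ if $Q$ is cheap for $u$ and $\alpha_u>0$. A tight tour gains no new payers. Hence every payer $u$ of $Q_v$ has $m_u\le m_v$.

Scan the distinct tours $Q_v$ by nonincreasing size, and select a tour if it shares no payer with an earlier selected tour. The selected tours have total size at most $\sum_v\alpha_v\le Z$. If $Q_v$ is selected, assign $v$ to $Q'=Q_v$. Otherwise assign $v$ to an earlier selected tour $Q'$ that shares a payer $u$ with $Q_v$; here $s(Q')\le m_u\le m_v$. In both cases
\[ r_v\le s(Q_v)\le s(Q')\le m_v , \]
and $v$ is within round-trip distance $s(Q')$ of a vertex of $Q'$. The vertices assigned to $Q'$ form a group of weight $3s(Q')$. All three properties follow.
\end{proof}

Choose one vertex of each group as its \emph{hub}. For a set $X$ of groups, let $w(X)$ be their total weight. For a tour $Q$, put $\|Q\|=d(Q)+\max_{v\in Q}w_v$.

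From now on each tour is written as a path $(v_1,\dots,v_m)$, which is closed by the edge $(v_m,v_1)$. The tour is \emph{straight} if, for all $i<j$, the subpath from $v_i$ to $v_j$ has length at most
\begin{equation}\label{eq:straight}
2\max\big\{\rho(v_i,v_j),\ w_{v_i},w_{v_{i+1}},\dots,w_{v_j}\big\}.
\end{equation}
Two groups $G,G'$ are \emph{close} if $\rho(u,v)\le3\max\{w(G),w(G')\}$ for some $u\in G$ and $v\in G'$. In particular, each group is close to itself.

\begin{claim}\label{cl:close}
Consider a subpath from $p$ to $q$ of a straight tour, and a vertex $u$ on it with the largest $w_u$. If $\rho(p,q)\le w_u$, then every group met by the subpath is close to the group of $u$.
\end{claim}
\begin{proof}
The subpath and the edge $(q,p)$ form a tour of length at most $2w_u+w_u$.
\end{proof}

We next construct a hypergraph on the groups. A set $X$ of groups is \emph{connected} if it is connected by the hyperedges contained in $X$. A tour is \emph{connected} if the set of groups that it meets is connected.

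\begin{lemma}\label{lem:straight}
We can find in polynomial time a hypergraph on the groups, and a weighted family $\mathcal P$ of straight, connected tours, such that:
\begin{enumerate}
\item All single groups and all close pairs are hyperedges.
\item The hubs of each hyperedge $e$ lie on a tour of length at most $4w(e)$.
\item $\mathcal P$ covers each vertex to an extent of at least $1$, and $\sum_{P\in\mathcal P}\mu_P\|P\|\le64Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed in three steps, each of which loses a factor of at most $4$. When a tour is split, its parts inherit its weight $\mu$.

First, delete from each tour $Q$ the vertices $v$ with $w_v>3s(Q)$. The shortened tour $Q'$ has $\|Q'\|\le4s(Q)$. By Lemma~\ref{lem:groups}, every vertex is still covered to an extent of at least $1$.

Second, while a tour $Q$ is not straight, take an inclusion-minimal subpath that violates \eqref{eq:straight}. Let it run from $p$ to $q$ and have length $\ell$. It has interior vertices, since $d(p,q)\le\rho(p,q)$. Remove the interior from $Q$ and make it a new tour $P$, which is straight by minimality. We have $d(P)\le\ell+d(q,p)\le3\ell/2$, so $\|P\|\le2\ell$. The length of $Q$ drops by $\ell-d(p,q)\ge\ell/2$. Hence the final parts of $Q$ satisfy $\sum\|P\|\le4\|Q\|$.

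Third, consider a resulting straight tour $Q$, and let $X$ be the set of groups that it meets. If $d(Q)\le w(X)$, we keep $Q$ and make $X$ a hyperedge. Its hubs lie on a tour of length at most $d(Q)+w(X)\le2w(X)$. The remaining hyperedges are the single groups and the close pairs, which also satisfy part 2.

Suppose instead that $d(Q)>w(X)$. The \emph{span} of a group in $X$ is the subpath from its first to its last vertex on $Q$. Cut the path at each edge that lies in no span. Each resulting block is straight, and each group of $X$ meets only one block. Claim~\ref{cl:close} applies to every span, so each block is connected.

Consider a block whose path has length $\ell$ and meets the set $Y$ of groups. Take a minimal family of spans that covers its edges, say $[i_1,j_1],\dots,[i_g,j_g]$ from left to right. We can return from the last vertex to the first by jumping from position $j_g$ to $i_g$, walking forward to $j_{g-1}$, jumping to $i_{g-1}$, and so on. The jumps cost at most $w(Y)$ in total. By minimality, the forward walks are disjoint. So the block, as a tour $P$, has $\|P\|\le2\ell+2w(Y)$. Over all blocks, this sums to at most $4d(Q)$.
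\end{proof}

\subsection{Deep and Shallow Clusters}

We now build a rooted forest of \emph{clusters}. Each cluster is a connected set of groups, which we identify with the union of these groups. The roots are the connected components of the hypergraph.

Let $C$ be a cluster. A \emph{chain} from $G$ to $G'$ is a nonempty sequence of hyperedges contained in $C$, in which consecutive hyperedges intersect, the first contains $G$, and the last contains $G'$. Its cost is the sum of the weights $w(e)$. Let $\Delta(C)$ be the maximum, over all groups $G,G'$ of $C$ (possibly equal), of the least cost of a chain from $G$ to $G'$.

For a pair that attains the maximum, take a cheapest chain with the fewest hyperedges. The union of its hyperedges is the \emph{core} $K(C)$. The children of $C$ are the maximal connected subsets of $C\setminus K(C)$. The cores partition the groups, and the forest can be computed by shortest-path computations. A vertex is \emph{above} $C$ if it lies in the core of a proper ancestor of $C$.

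\begin{lemma}\label{lem:hier}
The hierarchy has the following properties.
\begin{enumerate}
\item $\sum_C\Delta(C)\le6Z$.
\item For vertices $u,v\in C$, we have $w_v\le\Delta(C)$ and $\rho(u,v)\le6\Delta(C)$. The hubs of $K(C)$ lie on a tour of length at most $4\Delta(C)$.
\item Each connected set $X$ is contained in a cluster $\tp(X)$ whose core meets $X$.
\item If a group outside $C$ is close to a group in $C$, then its vertices are above $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the chain that defines $K(C)$, nonconsecutive hyperedges are disjoint, as otherwise we could skip those in between. Hence $\Delta(C)\le2w(K(C))$. Part 1 now follows from Lemma~\ref{lem:groups}.

Any chain from $G$ to $G$ costs at least $w(G)$. By Lemma~\ref{lem:straight}, the hubs of a chain lie on a tour of length at most four times its cost. So any two hubs in $C$ are within round-trip distance $4\Delta(C)$, and each vertex is within $\Delta(C)$ of its hub. This gives part 2.

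For part 3, take the lowest cluster that contains $X$. If $X$ avoided its core, then $X$ would lie in a child.

For part 4, let $X$ be the close pair. The cluster $\tp(X)$ meets $C$ and is not contained in it, so it is a proper ancestor of $C$. Its core is disjoint from $C$, and therefore contains the other group.
\end{proof}

For $P\in\mathcal P$, we write $\tp(P)$ for the top of the set of groups that $P$ meets. Fix a cluster $C$, and a tour $P$ for which $\tp(P)$ is a proper ancestor of $C$. Deleting the vertices above $C$ breaks the path of $P$ into \emph{stretches}. For each stretch that meets $C$, the subpath from its first to its last vertex in $C$ is a \emph{passage} of $C$, of weight $\mu_P$.

The \emph{traffic} $\tr(C)$ is the total weight of the passages of $C$. We call $C$ \emph{shallow} if $\tr(C)<1$, and \emph{deep} otherwise. The roots of the forest are shallow.

The \emph{region} $R(C)$ of a shallow cluster $C$ consists of $C$ and of all deep clusters whose lowest shallow ancestor is $C$. Let $V(C)$ be the union of the cores of the clusters in $R(C)$. This completes the description of Algorithm~\ref{alg:round}.

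\subsection{Analysis}

A passage may leave and re-enter its cluster many times. Straightness ensures that it is nevertheless short.

\begin{lemma}\label{lem:passage}
Every passage of $C$ has length at most $12\Delta(C)$.
\end{lemma}
\begin{proof}
Let the passage run from $p$ to $q$, so that $\rho(p,q)\le6\Delta(C)$. Let $u$ be a vertex on it with the largest $w_u$. Suppose that $w_u>6\Delta(C)$. Then $u\notin C$, and by Claim~\ref{cl:close} the group of $u$ is close to that of $p$. By Lemma~\ref{lem:hier}, $u$ is above $C$. But a passage contains no such vertex. So $w_u\le6\Delta(C)$, and \eqref{eq:straight} gives the bound.
\end{proof}

For each cluster $C$, fix a hub $h(C)$ in its core. For a shallow cluster $C$, let $x_C$ be the circulation obtained by adding the following weighted closed walks.
\begin{enumerate}
\item[(a)] For each $P\in\mathcal P$ with $\tp(P)\in R(C)$: the tour $P$, together with a round trip from one of its vertices in $K(\tp(P))$ to the hub of that vertex's group. The weight is $\mu_P$.
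\item[(b)] For each passage of $C$: the walk that starts at $h(C)$, follows the passage, and returns to $h(C)$. The weight is that of the passage.
\item[(c)] For each $C'\in R(C)$: the tour through the hubs of $K(C')$ from Lemma~\ref{lem:hier}, with weight $1$.
\item[(d)] For each deep $C'\in R(C)$, and each passage of $C'$ with weight $\mu$: the round trip between $h(C')$ and the first vertex of the passage, with weight $\mu/\tr(C')$.
\end{enumerate}

\begin{lemma}\label{lem:cost}
$\sum_{C\text{ shallow}}d(x_C)\le232Z$.
\end{lemma}
\begin{proof}
Each $P$ appears in (a) for exactly one region, and its walk has length at most $\|P\|$. These walks contribute at most $64Z$.

A shallow cluster $C$ contributes at most $24\Delta(C)$ in (b), by Lemmas~\ref{lem:hier} and~\ref{lem:passage} and because $\tr(C)<1$. A deep cluster $C'$ contributes at most $6\Delta(C')$ in (d). Every cluster $C'$ contributes at most $4\Delta(C')$ in (c). So (b), (c) and (d) together contribute at most $28\sum_C\Delta(C)\le168Z$.
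\end{proof}

\begin{lemma}\label{lem:conn}
If $S\subseteq V$ separates two vertices of $V(C)$, then $x_C(\delta^+(S))\ge1/2$.
\end{lemma}
\begin{proof}
As $x_C$ is a circulation, it suffices to show that the edges crossing $S$ in either direction have total value at least $1$. By taking the complement if necessary, assume that $h(C)\notin S$. Let $C'$ be a cluster of $R(C)$ of least depth whose core meets $S$. Then:
\begin{quote}
$(\ast)$ No vertex of $V(C)$ that is above $C'$ belongs to $S$.
\end{quote}
Note also that all clusters between $C$ and $C'$ belong to $R(C)$. There are three cases.

\emph{Case 1: $S$ contains some, but not all, hubs of $K(C')$.} The tour (c) for $C'$ crosses $S$.

\emph{Case 2: $S$ contains no hub of $K(C')$.} Take a vertex $v\in S\cap K(C')$, and a tour $P\in\mathcal P$ through $v$. The cluster $\tp(P)$ is $C'$ or an ancestor of $C'$.

If $\tp(P)\in R(C)$, then the walk (a) for $P$ contains $v$ and a hub of $K(\tp(P))$. This hub is outside $S$, by $(\ast)$ or by the assumption of this case. Otherwise $\tp(P)$ is a proper ancestor of $C$. Then $v$ lies on a passage of $C$ on $P$, and the corresponding walk (b) contains $v$ and $h(C)$. So each $P\ni v$ gives its own closed walk of weight $\mu_P$ that crosses $S$. These weights sum to at least $1$.

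\emph{Case 3: $S$ contains all hubs of $K(C')$.} Then $C'\ne C$, so $C'$ is deep. Consider a passage of $C'$ on a tour $P$, with first vertex $p$. We show that it contributes at least $\mu_P/\tr(C')$. If $p\notin S$, its round trip (d) does so. Suppose that $p\in S$.

If $\tp(P)\in R(C)$, let $W$ be the path of $P$, which is part of a walk (a). Otherwise our passage is contained in a passage of $C$. In that case, let $W$ be the corresponding walk (b), from $h(C)$ to $h(C)$. In both situations $W$ has weight $\mu_P$ and contains our passage. Moreover, $W$ contains a vertex above $C'$, and no vertex above $C$. By $(\ast)$, all vertices of $W$ that are above $C'$ lie outside $S$.

Split $W$ at these vertices into edge-disjoint pieces. The piece that contains our passage has an end outside $S$, and it contains $p\in S$. So one of its edges crosses $S$, and contributes $\mu_P\ge\mu_P/\tr(C')$. Different passages of $C'$ on $P$ lie in different stretches, and therefore in different pieces. Summing over all passages of $C'$ gives at least $1$.
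\end{proof}

\section{Generalization to Depots}\label{sec:gen}

Consider the following extension of the multi-depot problem. We are given a set $V$ of customers and a set $F$ of depots in an asymmetric metric. Each depot $f$ has an opening cost $o_f\ge0$. Depots and customers have numerical \emph{grades}, and a depot is \emph{eligible} for a customer if its grade is at least that of the customer. We assume that every customer has an eligible depot.

A solution opens some depots and gives each of them a tour through it. Each customer must lie on the tour of an eligible depot. The cost is the total length plus the opening costs. With equal grades and zero opening costs, this is the usual multi-depot problem.

\begin{theorem}\label{thm:depot}
This problem has a deterministic polynomial-time $O(\beta^2)$ approximation.
\end{theorem}
\begin{proof}
Let $r_v$ be the minimum of $\rho(v,f)+o_f$ over the depots $f$ eligible for $v$. If an optimal solution serves $v$ on the tour $Q$ of depot $f$, then $r_v\le d(Q)+o_f$. Shortcutting each tour to the customers that it serves therefore gives a padded cover of $V$ of size at most twice the optimal cost.

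Compute a padded cover by Theorem~\ref{thm:main}. On each of its tours $Q$, take a customer $v$ of highest grade. Open the depot that attains $r_v$, and join it to $Q$ by a round trip from $v$. This depot is eligible for every customer on $Q$, and the total cost for $Q$ is at most $d(Q)+r_v\le s(Q)$. Finally, merge the tours that use the same depot.
\end{proof}

\end{document}
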